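\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf1}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cto}{\stackrel{c}{\longrightarrow}}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}

\numberwithin{equation}{section}

\title[An explicit Lyapunov function]{An explicit Lyapunov function for diagonally dominant Lotka--Volterra systems}
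\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bortolan, Kalita, Langa and Moura: if the interaction matrix of a Lotka--Volterra system has negative diagonal and satisfies generalized strict diagonal dominance, then the system is gradient and its invasion, connection, and weak graphs are acyclic. Our Lyapunov function is a weighted sum of the absolute values of the per-capita growth rates. The triangle inequality shows that it drops by at least the distance travelled, both along solutions and along edges of the weak graph. Acyclicity, convergence in both time directions, and the existence of the global attractor follow directly. The argument needs neither the convergence theorem for Volterra--Lyapunov stable systems nor the abstract theory of gradient semiflows, and it also applies to nonlinear growth rates.
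\end{abstract}

\maketitle

\section*{Declarations}

\textbf{Use of generative AI.} This note, including its proofs, was written by an AI system. It is independent of the authors of \cite{Source}, to whom Theorem~\ref{thm:main} is due.

\medskip \textbf{Conflict of interest.} There is none to declare.

\medskip \textbf{Data availability.} The proofs use no data and no computer calculations.

\section{Introduction}\label{sec:intro}

Let $N\ge1$ species evolve according to the Lotka--Volterra equations
\begin{equation}\label{eq:lv}\tag{LV}
\dot u_i=u_i\,r_i(\mathbf u),\qquad r_i(\mathbf u)=b_i+\sum_{j=1}^N a_{ij}u_j,\qquad i=1,\ldots,N,
\end{equation}
with \emph{growth vector} $\mathbf b=(b_i)\in\R^N$ and \emph{interaction matrix} $A=(a_{ij})\in\R^{N\times N}$. Since $u_i(t)=u_i(0)\exp\int_0^t r_i(\mathbf u(\tau))\,d\tau$, no coordinate changes sign. All solutions and equilibria below lie in the closed orthant $\R^N_{\ge0}$, and a solution is \emph{complete} if it is defined on all of $\R$. The community present in a state $\mathbf x$ is $\supp\mathbf x=\{i\colon x_i>0\}$. If $\mathbf x$ is an equilibrium, then $x_ir_i(\mathbf x)=0$ for every $i$, and the numbers $r_i(\mathbf x)$ are called \emph{invasion rates}.

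This note concerns a condition on $A$ that keeps a chain of heteroclinic connections from returning to its starting point. Two classes of matrices are involved. The class $\mathcal V$ of \emph{Volterra--Lyapunov stable} matrices consists of those $A$ for which $HA+A^{\mathsf T}H$ is negative definite for some positive diagonal $H$. To describe the second class, suppose that all $a_{ii}$ are negative, and let $B$ have zero diagonal and entries $B_{ij}=|a_{ij}|/|a_{ii}|$ for $i\ne j$. With $\rho$ denoting the spectral radius, put
\[
\mathcal H_-=\{A\in\R^{N\times N}\colon a_{ii}<0\text{ for all }i,\ \rho(B)<1\}.
\]
The condition $\rho(B)<1$ is one of the classical forms of \emph{generalized strict diagonal dominance}, that is, of strict dominance after a positive rescaling of the rows or of the columns \cite{BP}.

For $A\in\mathcal V$, the convergence of solutions is treated in Takeuchi's book \cite{Takeuchi}, and the structure of the attractor by Almaraz, Kalita, Langa and Soler-Toscano \cite{AKLS}. Heteroclinic cycles can occur in this class. Bortolan, Kalita, Langa and Moura \cite{BKLM} ruled them out under strict row or column dominance when $N=3$, and for any $N$ when all equilibria of the cycle have one species. The same authors recently settled the general case in \cite{Source}. They also showed that a heteroclinic cycle is possible at $\rho(B)=1$.

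Their theorem refers to three directed graphs on the set of equilibria. These come from Hofbauer and Schreiber \cite{HS}, from \cite{Source}, and from \cite{BKLM}, respectively.

\begin{definition}\label{def:graphs}
Take equilibria $\mathbf x\ne\mathbf y$, and write $I=\supp\mathbf x$ and $J=\supp\mathbf y$.
\begin{enumerate}[label={\bf (\alph*)}]
\item The \textbf{invasion graph (IG)} has an edge $\mathbf x\longrightarrow\mathbf y$ when $r_j(\mathbf x)>0$ for all $j\in J\setminus I$ and $r_i(\mathbf y)<0$ for all $i\in I\setminus J$.
\item The \textbf{weak graph (WG)} has an edge $\mathbf x\wto\mathbf y$ when $r_j(\mathbf x)\ge0$ for all $j\in J\setminus I$ and $r_i(\mathbf y)\le0$ for all $i\in I\setminus J$.
\item The \textbf{connection graph (CG)} has an edge $\mathbf x\cto\mathbf y$ when some bounded complete solution tends to $\mathbf x$ as $t\to-\infty$ and to $\mathbf y$ as $t\to\infty$.
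\end{enumerate}
\end{definition}

A complete solution is \emph{homoclinic} if it tends to the same equilibrium in both time directions. A \emph{global attractor} of a semiflow $\mathcal T=\{T(t)\colon t\ge0\}$ is a nonempty compact set $\mathcal A$ that satisfies $T(t)\mathcal A=\mathcal A$ for all $t\ge0$ and attracts every bounded set. We shall prove the main result of \cite{Source} in full.

\begin{theorem}[{\cite[Theorem~1.3]{Source}}]\label{thm:main}
Let $A\in\mathcal H_-$ and $\mathbf b\in\R^N$. Then \eqref{eq:lv} generates a continuous semiflow $\mathcal T$ on $\R^N_{\ge0}$, and:
\begin{enumerate}[label={\bf (\alph*)}]
\item $A$ is Volterra--Lyapunov stable;
\item none of $\mathrm{IG}$, $\mathrm{WG}$, $\mathrm{CG}$ contains a directed cycle, and every homoclinic solution is constant;
\item there is a global attractor $\mathcal A$ for $\mathcal T$;
\item $\mathcal T$ is gradient, in the sense that some continuous $\mathcal L\colon\R^N_{\ge0}\to\R$ satisfies $\mathcal L(T(t)\mathbf u_0)<\mathcal L(\mathbf u_0)$ whenever $t>0$ and $\mathbf u_0$ is not an equilibrium.
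\end{enumerate}
In addition, every bounded complete solution converges to an equilibrium as $t\to-\infty$.
\end{theorem}

The proof in \cite{Source}, the only earlier one known to us, reaches the Lyapunov function last. It first orders the equilibria by the potential $\sum_i w_ir_i$, where $\mathbf w$ is a vector of dominance weights. It then shows by exponential estimates that connections are weak edges, and it removes homoclinic solutions with a logarithmic function of Goh type. Finally it combines the attractor and convergence theorems for the class $\mathcal V$ with the gradient criteria of \cite[Corollaries~3.15 and~3.16]{BKLM}. No formula for $\mathcal L$ is given.

We start instead from the formula
\begin{equation}\label{eq:L}
\mathcal L(\mathbf u)=\sum_{i=1}^N w_i\,|r_i(\mathbf u)|.
\end{equation}
Suppose that a step from $\mathbf x$ to $\mathbf y$ moves no species against the sign of its growth rate at $\mathbf y$. Then the triangle inequality gives
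\[
\mathcal L(\mathbf y)+\norm{\mathbf y-\mathbf x}_1\le\mathcal L(\mathbf x)
\]
(Lemma~\ref{lem:step}). Weak edges are steps of this kind, and so are infinitesimal steps along a solution. Thus $\mathcal L$ decreases in both situations, and solutions have finite length. Everything in the theorem except (a) follows from this. Part (a) is a classical matrix inequality, and the other parts do not depend on it. Beyond elementary analysis and the local theory of ordinary differential equations, we use no outside result.

Functions like \eqref{eq:L} have a long history. In the variables $\log u_i$ it is a weighted $\ell^1$ norm of the vector field, a type of Lyapunov function that goes back at least to Rosenbrock \cite{Rosenbrock}; see Coogan \cite{Coogan} for a modern account. The closest work we know is that of Jafarpour, Cisneros-Velarde and Bullo \cite[Appendix~F]{JCB}, where this function appears for positive solutions of mutualistic Lotka--Volterra systems, in connection with the global stability of the positive equilibrium. Deducing convergence from a bound on total variation is also familiar; see, for example, \cite{PT}. Our choice of weights is taken from \cite[Theorem~2.3]{Source}, and Lemma~\ref{lem:step} is a variant of the coordinatewise estimate in \cite[Lemma~2.1]{Source}. What we add is that a single inequality for \eqref{eq:L}, valid on the closed orthant and for interactions of either sign, governs both the flow and the weak graph.

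In ecological terms, a cycle is a sequence of invasions and extinctions that can repeat forever \cite{SR}, and acyclicity of the invasion graph is a hypothesis of the permanence criterion in \cite{HS}. Formula \eqref{eq:L} identifies a quantity that every such change of community uses up.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:further} records two by-products, a bound on the length of heteroclinic chains and an extension to nonlinear growth rates. Appendix~\ref{sec:weights} contains the short classical construction of the weights and the proof of (a). The further results of \cite{Source}, on matrices in $\mathcal V$ that need not belong to $\mathcal H_-$, are not addressed here.

\section{A Lyapunov function under generalized dominance}\label{sec:proof}

Fix $A\in\mathcal H_-$ and $\mathbf b\in\R^N$. Inequalities and absolute values for vectors are taken entrywise, $\one=(1,\ldots,1)^{\mathsf T}$, and $\norm{\mathbf h}_1=\sum_i|h_i|$. Let $M$ be the \emph{comparison matrix} of $A$, with $M_{ii}=|a_{ii}|$ and $M_{ij}=-|a_{ij}|$ for $i\ne j$. By Proposition~\ref{prop:weights}, there is a vector $\mathbf w$ with
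\begin{equation}\label{eq:w}
\mathbf w>\mathbf 0\qquad\text{and}\qquad \mathbf w^{\mathsf T}M=\one^{\mathsf T}.
\end{equation}
With these weights, \eqref{eq:L} defines a nonnegative Lipschitz function $\mathcal L$ on all of $\R^N$.

\begin{lemma}\label{lem:step}
If $\mathbf x,\mathbf y\in\R^N$ satisfy $(y_i-x_i)\,r_i(\mathbf y)\ge0$ for every $i$, then
\begin{equation}\label{eq:step}
\mathcal L(\mathbf y)+\norm{\mathbf y-\mathbf x}_1\le\mathcal L(\mathbf x).
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathbf h=\mathbf y-\mathbf x$. Since $a_{ii}<0$,
\[
r_i(\mathbf x)=r_i(\mathbf y)+|a_{ii}|\,h_i-\sum_{j\ne i}a_{ij}h_j .
\]
By hypothesis the first two terms on the right do not have opposite signs, so
\[
|r_i(\mathbf x)|\ge|r_i(\mathbf y)|+|a_{ii}|\,|h_i|-\sum_{j\ne i}|a_{ij}|\,|h_j|
=|r_i(\mathbf y)|+(M|\mathbf h|)_i .
\]
Multiply by $w_i$, sum over $i$, and use \eqref{eq:w}.
\end{proof}

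We apply the lemma twice, first to equilibria and then to solutions.

\begin{corollary}\label{cor:edges}
Let $\mathbf y$ be an equilibrium. Then \eqref{eq:step} holds if $\mathbf x\wto\mathbf y$, and also if $\mathbf x=\mathbf 0$.
\end{corollary}

\begin{proof}
We have $(y_i-x_i)r_i(\mathbf y)=-x_ir_i(\mathbf y)$. This vanishes unless $i\in\supp\mathbf x\setminus\supp\mathbf y$. For $\mathbf x=\mathbf 0$ there is no such $i$, and for a weak edge every such $i$ has $r_i(\mathbf y)\le0$.
\end{proof}

\begin{theorem}\label{thm:length}
Every solution $\mathbf u$ of \eqref{eq:lv} on an interval $[s,t]$ satisfies
\begin{equation}\label{eq:length}
\mathcal L(\mathbf u(t))+\int_s^t\norm{\dot{\mathbf u}(\tau)}_1\,d\tau\le\mathcal L(\mathbf u(s)).
\end{equation}
\end{theorem}

\begin{proof}
The function $\ell=\mathcal L\circ\mathbf u$ is Lipschitz on $[s,t]$, so it is differentiable almost everywhere and is the integral of its derivative. Let $\tau\in(s,t)$ be a point of differentiability. For $\varepsilon>0$ take $\mathbf y=\mathbf u(\tau)$ and $\mathbf x=\mathbf y-\varepsilon\dot{\mathbf u}(\tau)$. Then
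\[
(y_i-x_i)\,r_i(\mathbf y)=\varepsilon\,y_i\,r_i(\mathbf y)^2\ge0,
\]
so Lemma~\ref{lem:step} applies. As $\mathbf x=\mathbf u(\tau-\varepsilon)+o(\varepsilon)$ and $\mathcal L$ is Lipschitz, it gives
\[
\ell(\tau)+\varepsilon\norm{\dot{\mathbf u}(\tau)}_1\le\ell(\tau-\varepsilon)+o(\varepsilon).
\]
Hence $\ell'(\tau)\le-\norm{\dot{\mathbf u}(\tau)}_1$, and we integrate.
\end{proof}

\begin{corollary}\label{cor:limits}
Every solution extends to all positive times and converges to an equilibrium as $t\to\infty$. Every bounded complete solution also converges to an equilibrium as $t\to-\infty$.
\end{corollary}

\begin{proof}
By \eqref{eq:length}, $\int_0^t\norm{\dot{\mathbf u}}_1\le\mathcal L(\mathbf u(0))$ for as long as the solution exists. So $\mathbf u$ stays bounded and extends to $[0,\infty)$, with $\dot{\mathbf u}$ integrable there. Therefore $\mathbf u(t)$ has a limit $\mathbf y$. The integrable function $\dot u_i$ tends to $y_ir_i(\mathbf y)$, which must then be zero. For a bounded complete solution, $\int_s^0\norm{\dot{\mathbf u}}_1\le\mathcal L(\mathbf u(s))$ is bounded as $s\to-\infty$, and the same reasoning applies.
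\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:limits} and continuous dependence on initial data give the semiflow. The same corollary gives the last assertion of the theorem. Part (a) is in Proposition~\ref{prop:weights}. Part (d) follows from \eqref{eq:length} with $s=0$, where the integral is positive if $\dot{\mathbf u}(0)\ne\mathbf 0$ and $t>0$.

For (b), let a nonconstant complete solution $\boldsymbol\xi$ run from the equilibrium $\mathbf x$ to the equilibrium $\mathbf y$. Letting $s\to-\infty$ and $t\to\infty$ in \eqref{eq:length}, we get
\begin{equation}\label{eq:connection}
\mathcal L(\mathbf x)-\mathcal L(\mathbf y)\ge\int_{\R}\norm{\dot{\boldsymbol\xi}(\tau)}_1\,d\tau>0 .
\end{equation}
So $\boldsymbol\xi$ is not homoclinic, and $\mathcal L$ decreases strictly along each edge of $\mathrm{CG}$. By Corollary~\ref{cor:edges}, it also decreases strictly along each edge of $\mathrm{WG}$, and in particular of its subgraph $\mathrm{IG}$. None of the three graphs can therefore contain a cycle.

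For (c), put $F(\mathbf u)=\mathcal L(\mathbf u)+\norm{\mathbf u}_1$ and $R=\mathcal L(\mathbf 0)+1$. By \eqref{eq:length}, $F$ is nonincreasing along solutions, and by Corollary~\ref{cor:edges} with $\mathbf x=\mathbf 0$, we have $F<R$ at every equilibrium. Since all solutions converge to equilibria, the relatively open sets
\[
\{\mathbf u_0\in\R^N_{\ge0}\colon F(T(t)\mathbf u_0)<R\},\qquad t\ge0,
\]
which increase with $t$, cover the orthant. By compactness, each bounded set lies in one of them. Thus the compact, positively invariant set $K=\{\mathbf u\ge\mathbf 0\colon F(\mathbf u)\le R\}$ absorbs all bounded sets.

The attractor is now obtained in the usual way. The nonempty compact sets $T(t)K$ decrease with $t$, so $\mathcal A=\bigcap_{t\ge0}T(t)K$ is nonempty and compact, and each of its neighbourhoods contains $T(t)K$ for all large $t$. Hence $\mathcal A$ attracts bounded sets. It is invariant because a continuous map commutes with decreasing intersections of compact sets.
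\end{proof}

\begin{remark}
The absolute values in \eqref{eq:L} are what allows one function to serve for the flow as well as for the graphs. The signed potential $\sum_iw_ir_i$ of \cite{Source} can increase along solutions. For the logistic equation $\dot u=u(1-u)$ it equals $1-u$, which increases whenever $u>1$, while $\mathcal L=|1-u|$ decreases on both sides of $u=1$.
\end{remark}

Ecologically, $\mathcal L$ measures how far the whole species pool is from zero per-capita growth. At an equilibrium only the absent species contribute. Each contributes the weighted size of its invasion rate, whether it is able to invade or is kept out.

\section{Heteroclinic chains and nonlinear growth rates}\label{sec:further}

Neither of the following statements is needed for Theorem~\ref{thm:main}.

\subsection{The length of a chain of connections}
The proof gives a quantitative form of acyclicity.

\begin{corollary}
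Let $A\in\mathcal H_-$, and let $\boldsymbol\xi_1,\ldots,\boldsymbol\xi_m$ be solutions that realize the edges of a path $\mathbf x_0\cto\cdots\cto\mathbf x_m$. Then
\[
\sum_{k=1}^m\int_\R\norm{\dot{\boldsymbol\xi}_k(\tau)}_1\,d\tau\le\sum_{i=1}^Nw_i|b_i| .
\]
\end{corollary}

\begin{proof}
Adding the inequalities \eqref{eq:connection} bounds the left side by $\mathcal L(\mathbf x_0)$. Corollary~\ref{cor:edges} gives $\mathcal L(\mathbf x_0)\le\mathcal L(\mathbf 0)$, and $\mathcal L(\mathbf 0)$ is the right side.
\end{proof}

Equality holds for $A=-\Id$, $\mathbf b=\one$, and a connection from $\mathbf 0$ to $\one$.

\subsection{Linearity is not needed}
Definition~\ref{def:graphs} makes sense for any system of the form $\dot u_i=u_ir_i(\mathbf u)$.

\begin{proposition}
Let $r=(r_1,\ldots,r_N)$ be of class $C^1$ in a neighbourhood of $\R^N_{\ge0}$. Suppose that, for some $\mathbf w>\mathbf 0$,
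\begin{equation}\label{eq:nonlinear}
w_j\,\partial_jr_j(\mathbf u)+\sum_{i\ne j}w_i\,|\partial_jr_i(\mathbf u)|\le-1
\qquad\text{for all }j\text{ and all }\mathbf u\ge\mathbf 0 .
\end{equation}
Then all conclusions of Theorem~\ref{thm:main} other than \textup{(a)} hold for $\dot u_i=u_ir_i(\mathbf u)$, with $\mathcal L$ given by \eqref{eq:L}.
\end{proposition}

\begin{proof}
For $\mathbf x,\mathbf y\ge\mathbf 0$ we have $r(\mathbf y)-r(\mathbf x)=\bar A(\mathbf y-\mathbf x)$, where $\bar A$ is the average of the Jacobian of $r$ over the segment from $\mathbf x$ to $\mathbf y$. By \eqref{eq:nonlinear}, $\bar A$ has negative diagonal and its comparison matrix $\bar M$ satisfies $\mathbf w^{\mathsf T}\bar M\ge\one^{\mathsf T}$. So the proof of Lemma~\ref{lem:step} works for $\mathbf x,\mathbf y\ge\mathbf 0$. This suffices for Theorem~\ref{thm:length}, since the point used there has coordinates $x_i=y_i(1-\varepsilon r_i(\mathbf y))\ge0$ for small $\varepsilon$, and $\mathcal L$ is Lipschitz on bounded subsets of the orthant. The rest of Section~\ref{sec:proof} does not use the form of $r$.
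\end{proof}

\appendix

\section{Weights and stability in the class \texorpdfstring{$\mathcal H_-$}{H-}}\label{sec:weights}

The following facts are classical \cite{BP,Moylan}, and the same weights and the same matrix $H$ are used in \cite[Appendix~A]{Source}. The proof is given so that the note is self-contained.

\begin{proposition}\label{prop:weights}
Let $A\in\mathcal H_-$ have comparison matrix $M$. There are $\mathbf v,\mathbf w>\mathbf 0$ with $M\mathbf v=M^{\mathsf T}\mathbf w=\one$. For $H=\diag(w_i/v_i)$, the matrix $HA+A^{\mathsf T}H$ is negative definite.
\end{proposition}

\begin{proof}
With $D=\diag(|a_{ii}|)$ we have $M=D(\Id-B)$. Since $B\ge0$ and $\rho(B)<1$, the inverse $M^{-1}=\sum_{k\ge0}B^kD^{-1}$ exists and is entrywise at least $D^{-1}$. Take its row sums for $\mathbf v$ and its column sums for $\mathbf w$.

Let $\mathbf z\ne\mathbf 0$ and write $z_i=v_ip_i$. For all $i,j$ we have $2a_{ij}p_ip_j\le-M_{ij}(p_i^2+p_j^2)$, with equality when $i=j$. Therefore
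\begin{align*}
\mathbf z^{\mathsf T}(HA+A^{\mathsf T}H)\mathbf z
=\sum_{i,j}2w_iv_ja_{ij}p_ip_j
&\le-\sum_{i,j}w_iM_{ij}v_j\,(p_i^2+p_j^2)\\
&=-\sum_i(w_i+v_i)\,p_i^2<0 .\qedhere
\end{align*}
\end{proof}

\end{document}
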